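# A short proof of the Hartree–Fock phase boundaries of the two-dimensional Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier, Langmann and Lenells determined three phase boundaries of the square-lattice Hubbard model in restricted Hartree–Fock theory at zero temperature, and deduced that mixed phases exist. We give a short proof of their three theorems, with all coefficients and error terms. Two elementary inequalities, valid for every coupling, eliminate the unstable mean-field solutions without computing them. Each boundary is then the root of one scalar equation. The method also shows that the expansions converge and that there is a mixed phase for every $U>0$.

## 1. Introduction

### 1.1 Previous work and what is new

The Hartree–Fock phase diagram of the square-lattice Hubbard model, restricted to paramagnetic (P), ferromagnetic (F) and antiferromagnetic (AF) states, was studied numerically by Hirsch [5] and by Langmann and Wallin [6]. Charlier, Langmann and Lenells [1, Theorems 2.1–2.3] rigorously established the AF–F, F–P and AF–P boundaries in three asymptotic sectors. We know of no other proof; see [3] for recent related work.

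The proof in [1] finds every mean-field solution in each sector and expands its energy. Its hardest parts concern solutions that never minimize. In particular, the doped AF solution at weak coupling requires a long chain of lemmas, dilogarithm integrals and an appendix. The proof also imports the weak-coupling gap asymptotics of [2].

We replace these parts by three short arguments.

1. **Doped AF solutions never minimize**, for any $U$ (Proposition 2). This follows from the monotonicity of the density of states $N$, and it serves all three sectors.
2. **Partially polarized F solutions lose to the saturated one** when $\mu>U/2$ (Proposition 3). This follows from the concavity of $N^{-1/2}$, and it replaces the asymptotic root count in [1].
3. **The gap equation has a closed form**, by Clausen's identity (Lemma 4). This replaces the input from [2].

No result of [1] or [2] is assumed. We quote only the classical formulas (9)–(11) below.

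From [1] we keep the form (18) of the F equations and the use of $N\ge1/4\pi$ at large $U$. The idea behind Proposition 2, that a doped antiferromagnet has negative compressibility and phase-separates, is familiar in physics [7, 8, 9]. Our contribution there is a short proof for all $U$.

### 1.2 Definitions

Let $N$ be the probability density of $\epsilon=-2(\cos k_1+\cos k_2)$ for $(k_1,k_2)$ uniform on the torus. Write $\langle f\rangle=\int f(\epsilon)N(\epsilon)\,d\epsilon$, and put
$$\phi(x)=\tfrac12\langle|\epsilon-x|\rangle=\tfrac12\langle\max(|x|,|\epsilon|)\rangle,\qquad n(x)=\phi'(x)=\int_0^xN .$$
Fix a coupling $U>0$ and a chemical potential $\mu\ge0$. For a doping $d\in\mathbb R$ and a magnetization $m\geq0$, set
$$x=\mu-\tfrac U2d,\qquad \Delta=\tfrac U2m,\qquad E=\sqrt{\Delta^2+\epsilon^2}.$$
The Hartree–Fock functions are
$$\mathcal G_{\rm F}=\tfrac U4(m^2-d^2)-\phi(x+\Delta)-\phi(x-\Delta),\qquad 
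\mathcal G_{\rm AF}=\tfrac U4(m^2-d^2)-\langle\max(|x|,E)\rangle ,$$
and $\mathcal G_{\rm P}$ is their common value at $m=0$. These are the functions (2.2)–(2.4) of [1], rewritten using $t\theta(t)=(t+|t|)/2$.

A *P solution* is a critical point of $\mathcal G_{\rm P}$ in $d$. An *F* or *AF solution* is a critical point of $\mathcal G_{\rm F}$ or $\mathcal G_{\rm AF}$ in $(d,m)$ with $m>0$. The *energy* of a solution is its critical value. The free energies $\mathcal F_{\rm P},\mathcal F_{\rm F},\mathcal F_{\rm AF}$ are the least energies of solutions of each type, and $d_{\rm P},d_{\rm F},d_{\rm AF}$ are the dopings of the minimizing solutions.

### 1.3 The theorem

The following is [1, Theorems 2.1–2.3], written in variables that shorten the coefficients. Signs take values in $\{-1,0,1\}$.

**Theorem 1.** *There are smooth functions $\mu_{\rm I},\mu_{\rm II},\mu_{\rm III}$ of $U$ such that the following hold for any fixed $\delta,C>0$. In each case the dopings satisfy $d=-\partial_\mu\mathcal F$.*

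**(I)** *Let $U$ be large and $0\le\mu\le U/2-\delta$. Then $\mathcal F_{\rm AF},\mathcal F_{\rm F}<\mathcal F_{\rm P}$, and $\mathcal F_{\rm AF}-\mathcal F_{\rm F}$ has the sign of $\mu-\mu_{\rm I}$. Moreover $d_{\rm AF}=0$, and $\mathcal F_{\rm AF}$ is independent of $\mu$ and equals*
$$-\frac U4-\frac4U+\frac{20}{U^3}+O(U^{-5}).\tag{1}$$
*Put $\tau=\sqrt{\pi/(8U)}\,\big(1-\frac5{2U^2}\big)$. On the curve $\mu=\mu_{\rm I}$,*
$$\begin{aligned}
\mu_{\rm I}&=\tfrac U2-4+16\Big(\tau-\tfrac13\tau^2-\tfrac5{36}\tau^3-\tfrac{22}{135}\tau^4-\tfrac{1163}{4320}\tau^5\\
&\qquad\qquad-\tfrac{18071}{34020}\tau^6-\tfrac{907207}{777600}\tau^7-\tfrac{561913}{204120}\tau^8\Big)+O(U^{-9/2}),\\
d_{\rm F}&=\tfrac4\pi\Big(\tau+\tfrac23\tau^2+\tfrac{31}{36}\tau^3+\tfrac{203}{135}\tau^4+\tfrac{13573}{4320}\tau^5+\tfrac{62656}{8505}\tau^6\Big)+O(U^{-7/2}),
\end{aligned}\tag{2}$$
$$\mathcal F_{\rm P}=-\frac U4+4-\frac{4\sqrt{2\pi}}{\sqrt U}+\frac{2(\pi-96)}{3U}+\sqrt{\frac\pi2}\,\frac{4608+5\pi}{36\,U^{3/2}}+O(U^{-2}).\tag{3}$$

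**(II)** *Write $U=4\pi(1-\sigma)$ and $\mu=U/2+4-16\eta$. Let $\sigma>0$ be small and $|\eta-\sigma+\frac7{12}\sigma^2|\le C\sigma^3$. Then there is no AF solution, and $\mathcal F_{\rm F}-\mathcal F_{\rm P}$ has the sign of $\mu-\mu_{\rm II}$. On the curve $\mu=\mu_{\rm II}$, with errors $O(\sigma^7)$,*
$$\begin{aligned}
\eta&=\sigma-\tfrac7{12}\sigma^2-\tfrac{17}{72}\sigma^3-\tfrac{1861}{8640}\sigma^4-\tfrac{15181}{51840}\sigma^5-\tfrac{469909}{967680}\sigma^6,\\
\tfrac\pi4(1-d_{\rm F})&=\sigma+\tfrac5{12}\sigma^2+\tfrac{19}{72}\sigma^3+\tfrac{2039}{8640}\sigma^4+\tfrac{3691}{10368}\sigma^5+\tfrac{2369993}{2903040}\sigma^6,\\
\tfrac\pi4(1-d_{\rm P})&=\sigma+\tfrac16\sigma^2-\tfrac19\sigma^3-\tfrac{2851}{8640}\sigma^4-\tfrac{15839}{25920}\sigma^5-\tfrac{207463}{193536}\sigma^6,
\end{aligned}\tag{4}$$
$$\mathcal F_{\rm F}=\mathcal F_{\rm P}=\tfrac U4-\mu_{\rm II}-\tfrac{64}\pi\Big(\tfrac12\sigma^2-\tfrac14\sigma^3-\tfrac{67}{288}\sigma^4-\tfrac{2123}{8640}\sigma^5-\tfrac{33341}{103680}\sigma^6\Big).\tag{5}$$

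**(III)** *Put $s=\sqrt U/(2\pi)$, $\gamma=e^{-1/s}$ and $c=(2+\ln2)/4$. Let $U$ be small and $(16+\delta)\gamma\le\mu\le(32-\delta)\gamma$. Then there is no F solution, and $\mathcal F_{\rm AF}-\mathcal F_{\rm P}$ has the sign of $\mu-\mu_{\rm III}$. Moreover $d_{\rm AF}=0$, and $\mathcal F_{\rm AF}$ is independent of $\mu$ and equals*
$$-\frac{16}{\pi^2}-\frac{256\gamma^2}{\pi^2s}\Big(1+\frac s2\Big)+O(\gamma^4/s^2).\tag{6}$$
*On the curve $\mu=\mu_{\rm III}$,*
$$\begin{aligned}\mu_{\rm III}=16\sqrt2\,\gamma\Big[1&+cs+\big(\tfrac32c^2-4c+2\big)s^2+\big(\tfrac52c^3-\tfrac{15}2c^2+8c-2\big)s^3\\&+\big(\tfrac{35}8c^4-\tfrac{95}6c^3+19c^2-10c+\tfrac23\big)s^4+O(s^5)\Big],\end{aligned}\tag{7}$$
$$\begin{aligned}d_{\rm P}=\frac{16\sqrt2\,\gamma}{\pi^2s}\Big[1&-cs+\big(3c-\tfrac12c^2\big)s^2-\big(\tfrac12c^3+\tfrac32c^2+2c+2\big)s^3\\&+\big(-\tfrac58c^4-\tfrac23c^3+\tfrac{31}2c^2-4c+\tfrac{16}3\big)s^4+O(s^5)\Big].\end{aligned}\tag{8}$$

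In each case the doping of the lowest-energy solution jumps at the curve. The skipped dopings form the *mixed phase*.

Decreasing $\delta$ or increasing $C$ enlarges the sectors. We may therefore assume $\delta\le1\le C$, and the curves will then lie inside their sectors.

## 2. The density of states

Let $M(k)$ be the arithmetic–geometric mean of $1$ and $k>0$. We use three classical formulas; see [4, Chapters 1 and 5]. The first is Gauss's formula, in which the series requires $|1-k^2|<1$:
$$\frac1{M(k)}=\frac2\pi\int_0^{\pi/2}\frac{d\theta}{\sqrt{\cos^2\theta+k^2\sin^2\theta}}=\sum_{j\ge0}\binom{2j}j^2\Big(\frac{1-k^2}{16}\Big)^j.\tag{9}$$
The second is the expansion as $k\downarrow0$:
$$\frac{\pi}{2M(k)}=\ln\frac4k+\frac{k^2}4\Big(\ln\frac4k-1\Big)+O(k^4|\ln k|).\tag{10}$$
The third is Clausen's identity, for $t$ near $0$:
$$\sum_{j\ge0}\binom{2j}j^3\Big(\frac{t(1-t)}{16}\Big)^j=\frac1{M(\sqrt{1-t})^2}.\tag{11}$$

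The variable $\epsilon$ has the law of $4\cos\alpha\cos\beta$ with $\alpha,\beta$ independent and uniform, a factorization also used in [2]. Hence
$$\langle|\epsilon|\rangle=\frac{16}{\pi^2},\qquad\langle\epsilon^{2j}\rangle=\binom{2j}j^2,$$
and, for $0<k<1$,
$$N(4k)=\frac1{2\pi^2}\int_k^1\frac{dt}{\sqrt{(1-t^2)(t^2-k^2)}}=\frac1{4\pi M(k)}.$$
The last step is the substitution $t^2=\cos^2\theta+k^2\sin^2\theta$.

By (9), $M$ is strictly increasing. It is also concave, because arithmetic means, geometric means and limits of positive concave functions are concave. Therefore:

> $N$ is even and supported in $[-4,4]$. On $(0,4]$ it decreases to $1/4\pi$, and $N^{-1/2}$ is strictly concave.

Near the band centre, (10) gives
$$n(x)=\frac x{2\pi^2}\Big(\ln\frac{16}x+1\Big)\big(1+O(x^2)\big),\qquad x\downarrow0.\tag{12}$$

For the band edge, put $R(y)=\frac12-n(4-y)$ and $K(y)=\int_0^yR$. Both vanish for $y\le0$ and are positive for $y>0$. Since $\phi(4)=2$,
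$$\phi(x)=\tfrac x2+K(4-x)\qquad(x\in\mathbb R).\tag{13}$$
For small $z\geq0$, (9) gives
$$R(16z)=\tfrac4\pi p(z),\qquad K(16z)=\tfrac{64}\pi q(z).$$
Here $p,q$ are the analytic functions that vanish at $0$ and satisfy $q'=p$ and $p'=\sum_j\binom{2j}j^2(z/2-z^2)^j$. Explicitly,
$$p(z)=z+z^2+\tfrac53z^3+\tfrac72z^4+\tfrac{169}{20}z^5+\tfrac{269}{12}z^6+\tfrac{1781}{28}z^7+\tfrac{3035}{16}z^8+\cdots.\tag{14}$$

## 3. Antiferromagnetic solutions

Put $g(\Delta)=\langle1/E\rangle$ and $W(\Delta)=\Delta^2/U-\langle E\rangle$. The function $g$ decreases strictly from $\infty$ to $0$, and $W'=\Delta(2/U-g)$. So $W$ has a unique minimum on $[0,\infty)$, at the root $\Delta_0$ of $g=2/U$. Set
$$A=W(\Delta_0).$$
Both $\Delta_0$ and $A$ are smooth in $U$. Since $\Delta<E<\Delta+4$ almost surely, we have $U/2-4<\Delta_0<U/2$.

**Proposition 2.** *Let $U>0$ and $\mu\ge0$. An AF solution exists if and only if $\mu\le\Delta_0$. In that case $\mathcal F_{\rm AF}=A$ and $d_{\rm AF}=0$.*

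*Proof.* For $m>0$ the function $\mathcal G_{\rm AF}$ is $C^1$ in $(d,m,\mu)$, since $\{\epsilon:E=|x|\}$ is a null set. The critical point equations are
$$d=\operatorname{sgn}(x)\,\langle\mathbf 1_{E<|x|}\rangle,\qquad \frac2U=\Big\langle\frac{\mathbf 1_{E>|x|}}E\Big\rangle .$$
At a solution, $\partial_\mu\mathcal G_{\rm AF}=-d$. As $\mu=x+Ud/2\ge0$, the first equation forces $x\ge0$.

If $x\le\Delta$, the equations say $d=0$ and $\Delta=\Delta_0$. This solution exists exactly when $\mu\le\Delta_0$, and its energy is $A$.

If $x>\Delta$, write $x=\sqrt{\Delta^2+r^2}$ with $r>0$. Then $r<4$, and the equations become
$$\int_r^4\frac NE\,d\epsilon=\frac1U,\qquad d=2n(r),\qquad\mu=x+Un(r).\tag{15}$$
It remains to show that any such solution has $\mu<\Delta_0$ and energy greater than $A$.

Given one, with $r=r_1$, let $r$ vary in $[0,r_1]$ at fixed $U$. The integral in (15) is strictly decreasing in $r$ and in $\Delta$, and tends to $0$ as $\Delta\to\infty$. So (15) defines a path of solutions $\Delta(r)>0$, $d(r)$, $\mu(r)$, which is continuous, and $C^1$ for $r>0$. At $r=0$ it has $\mu=\Delta_0$ and energy $A$.

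Put $J=\int_r^4N E^{-3}d\epsilon$ and $\kappa=r/N(r)$. Differentiating (15) gives $\Delta\Delta'=-N(r)/(xJ)$, and hence
$$\mu'(r)=\frac{N(r)}x\Big(Ux+\kappa-\frac1{xJ}\Big).$$
To bound $J$, use the variable $u(\epsilon)=\int_r^\epsilon N/E$, which runs from $0$ to $1/U$. Since $N$ decreases, $\kappa N(t)<t$ for $t>r$. Therefore
$$\kappa u(\epsilon)<\int_r^\epsilon \frac{t\,dt}{E(t)}=E(\epsilon)-x,$$
and so
$$J=\int_0^{1/U}\frac{du}{E^2}<\int_0^{1/U}\frac{du}{(x+\kappa u)^2}=\frac1{x(Ux+\kappa)} .$$
Thus $\mu'(r)<0$. The path consists of critical points, so the energy has derivative $-d(r)\mu'(r)>0$ along it. Both claims follow. ∎

**Lemma 4.** *(a) As $U\to\infty$, $\Delta_0=U/2+O(1/U)$, the ratio $A/U$ is analytic in $U^{-2}$, and $A$ has the expansion (1).*

*(b) As $U\downarrow0$, $\Delta_0=32\gamma\,(1+O(\gamma^2/s))$, and $A$ has the expansion (6).*

*Proof.* (a) With $w=U^{-2}$ and $m=2\Delta_0/U$, the equation $g=2/U$ reads $\langle(m^2+4w\epsilon^2)^{-1/2}\rangle=1$. By the implicit function theorem, $m=1-8w+O(w^2)$ is analytic in $w$. Hence so is
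$$\begin{aligned}\frac AU&=\frac{m^2}4-\frac12\big\langle\sqrt{m^2+4w\epsilon^2}\big\rangle=\frac{m^2}4-\frac m2-\frac{4w}m+\frac{36w^2}{m^3}+O(w^3)\\&=-\frac14-4w+20w^2+O(w^3).\end{aligned}$$

(b) For $\Delta>4$, the binomial series and the moments of $\epsilon$ give
$$g(\Delta)=\frac1\Delta\sum_{j\ge0}\binom{2j}j^3\Big(\frac{-1}{4\Delta^2}\Big)^j.$$
Apply (11) with $t=1-k^{-2}$, and use $M(1/k)=M(k)/k$. This gives
$$g(\Delta)=\frac{\sqrt{1-k^2}}{2M(k)^2},\qquad\text{where }\ \Delta=\frac{2k^2}{\sqrt{1-k^2}}.\tag{16}$$
The identity holds for $k$ near $1$, and hence for all $k\in(0,1)$ by analyticity.

Let $L=\ln(32/\Delta)$. As $k\downarrow0$, both $L$ and, by (10), $\pi(1-k^2)^{1/4}/M(k)$ equal $2\ln(4/k)-k^2/2+O(k^4|\ln k|)$. Thus
$$g(\Delta)=\frac{L^2}{2\pi^2}\big(1+O(\Delta^2)\big).\tag{17}$$
At $\Delta=\Delta_0$, which tends to $0$ with $U$, this says $L-1/s=O(L\Delta_0^2)=o(1)$. So $\Delta_0=O(\gamma)$ and $L=1/s+O(\gamma^2/s)$, which is the claim about $\Delta_0$.

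Finally, $\langle E\rangle=16/\pi^2+\int_0^\Delta tg(t)\,dt$. So (17) gives
$$A+\frac{16}{\pi^2}=\frac{\Delta_0^2}2g(\Delta_0)-\int_0^{\Delta_0}tg(t)\,dt=-\frac{\Delta_0^2}{4\pi^2}\Big(L+\frac12\Big)+O(\Delta_0^4L^2),$$
which is (6). ∎

The gap asymptotics in (b) is the main theorem of [2], which asks why a certain constant in it vanishes. The square in (16) explains this.

## 4. Paramagnetic and ferromagnetic solutions

Put $a=x+\Delta$, $b=x-\Delta$ and $T(t)=\mu-Un(t)$. The critical point equations of $\mathcal G_{\rm F}$ are $d=n(a)+n(b)$ and $m=n(a)-n(b)$. Equivalently,
$$b=T(a),\qquad a=T(b).\tag{18}$$
The energy is then $-Un(a)n(b)-\phi(a)-\phi(b)$. Throughout, write
$$h=4+\tfrac U2-\mu .$$

**The P solution.** Here $a=b=x_{\rm P}$, the unique root of $x+Un(x)=\mu$. Since $\mathcal G_{\rm P}$ is concave in $d$,
$$\mathcal F_{\rm P}=\max_x\Big[-\frac{(\mu-x)^2}U-2\phi(x)\Big],\qquad-\partial_\mu\mathcal F_{\rm P}=d_{\rm P}=2n(x_{\rm P}).\tag{19}$$
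With $y=4-x_{\rm P}$, (13) gives
$$h=y+UR(y),\qquad d_{\rm P}=1-2R(y),\qquad\mathcal F_{\rm P}=\tfrac U4-\mu-UR(y)^2-2K(y).\tag{20}$$

**F solutions.** Here $a>b$. The function $t+Un(t)$ is odd and strictly increasing, and by (18) its values at $a$ and $b$ sum to $2\mu\ge0$. Hence $a\ge|b|$. Subtracting the two equations in (18) gives
$$\frac1U=\frac1{a-b}\int_b^aN .\tag{21}$$

Call the solution *saturated* if $a\ge4$. In that case (18) gives $b=4-h$, $a=4-h+UR(h)$ and $m=R(h)$. So a saturated solution exists, and is unique, exactly when
$$UR(h)\ge h>0.\tag{22}$$
By (13) and the evenness of $\phi$, its energy is
$$S:=-\tfrac\mu2-\phi\big(\mu-\tfrac U2\big)=\tfrac U4-\mu-K(h)=-\tfrac U4-K(8-h).\tag{23}$$
Its doping is $1-R(h)=R(8-h)=-\partial_\mu S$.

**Proposition 3.** *Let $U>0$ and $\mu>U/2$. Every unsaturated F solution has energy greater than $S$.*

*Proof.* Unsaturated F solutions correspond to the zeros $a\in(x_{\rm P},4)$ of $\psi(t)=t-T(T(t))$. At such a zero, $b=T(a)\ge\mu-U/2$, so $0<b<a<4$.

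Let $\ell$ be the affine function that agrees with $N^{-1/2}$ at $b$ and $a$. By strict concavity, $N<\ell^{-2}$ on $(b,a)$. So (21) gives
$$\frac1U<\frac1{a-b}\int_b^a\ell^{-2}=\frac1{\ell(a)\ell(b)}=\sqrt{N(a)N(b)} .$$
Thus $\psi'(a)=1-U^2N(a)N(b)<0$ at every zero in $(x_{\rm P},4)$. Hence there is at most one such zero $a$, and $\psi<0$ on $(a,4)$.

Now consider
$$H(t)=(t-\mu)n(t)-\phi(t)-\phi(T(t)).$$
We have $H'=N\psi$, so $H(a)>H(4)$. But $H(a)$ is the energy of the solution, and $H(4)=S$. ∎

## 5. Proof of Theorem 1

It remains to compare the explicit quantities $A$, $S$ and $\mathcal F_{\rm P}$. The identity $d=-\partial_\mu\mathcal F$ has already been checked for each of them.

### Sector I

For large $U$ we have $\mu\le U/2-\delta<\Delta_0$. So $\mathcal F_{\rm AF}=A$ and $d_{\rm AF}=0$ by Proposition 2, and (1) holds by Lemma 4.

For $U>4\pi$ every F solution is saturated. Otherwise $[b,a]\subset(-4,4)$, where $N\ge1/4\pi$, contradicting (21). The saturated solution exists for large $U$ by (22), because $R(h)\ge R(4+\delta)>\frac12$ and $h\le4+U/2$. Hence
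$$\mathcal F_{\rm F}=-\tfrac U4-K(8-h).$$
Taking $x=4$ in (19) gives, for large $U$,
$$\mathcal F_{\rm P}\ge-\frac{(U/2-\delta-4)^2}U-4=-\frac U4+\delta-\frac{(4+\delta)^2}U>-\frac U4\ge\max(\mathcal F_{\rm F},\mathcal F_{\rm AF}).$$

Define $\tau_*>0$ by $-A-U/4=\frac{32}\pi\tau_*^2$. By Lemma 4, $\tau_*$ is analytic in $U^{-1/2}$ and equals $\tau+O(U^{-9/2})$. We have
$$\mathcal F_{\rm AF}-\mathcal F_{\rm F}=K\big(\mu-\tfrac U2+4\big)-\tfrac{32}\pi\tau_*^2 .$$
The function $K$ vanishes on $(-\infty,0]$ and is strictly increasing afterwards. So this difference has the sign of $\mu-\mu_{\rm I}$, where
$$\mu_{\rm I}=\tfrac U2-4+16z,\qquad q(z)=\tfrac12\tau_*^2,\quad z>0.$$

Since $\sqrt{2q(z)}=z+O(z^2)$ is analytic at $0$, $z$ is an analytic function of $\tau_*$. Reverting the series with (14) gives the first formula of (2). The second follows from $d_{\rm F}=\frac4\pi p(z)=\frac4\pi\,\tau_*/z'(\tau_*)$.

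On the curve, $h=8-16z$ is bounded. So (20) gives $y=O(1/U)$ and
$$\mathcal F_{\rm P}=-\tfrac U4-4+h-\frac{h^2}U+O(U^{-2}).$$
Inserting (2) gives (3).

### Sector II

Here $h=16\eta$ is small and positive, so $\mu>U/2>\Delta_0$. By Proposition 2 there is no AF solution. Condition (22) holds because
$$\frac{UR(h)}h=(1-\sigma)\frac{p(\eta)}\eta=1+\frac{\sigma^2}{12}+O(\sigma^3).$$
By Proposition 3, $\mathcal F_{\rm F}=S$.

Put $y=16z$ in (20). Then
$$\eta=z+(1-\sigma)p(z),\qquad\tfrac\pi4(1-d_{\rm F})=p(\eta),\qquad\tfrac\pi4(1-d_{\rm P})=2p(z).\tag{24}$$
In particular $0<z<\eta$, and $z$ is strictly decreasing in $\mu$. By (20) and (23), $\mathcal F_{\rm P}-\mathcal F_{\rm F}=\frac{64}\pi D$, where
$$\begin{aligned}D(z,\sigma)&=q\big(z+(1-\sigma)p(z)\big)-2q(z)-(1-\sigma)p(z)^2\\&=z^2\big(2z-\sigma+O(z^2+\sigma^2)\big).\end{aligned}$$
The function $D/z^2$ is analytic at the origin, where it vanishes and has $z$-derivative $2$. Near the origin it therefore has the sign of $z-z_*(\sigma)$, for an analytic function $z_*$. Define $\mu_{\rm II}$ by putting $z=z_*$ in (24). Then $\mathcal F_{\rm F}-\mathcal F_{\rm P}$ has the sign of $\mu-\mu_{\rm II}$.

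Comparing coefficients in $D=0$ gives
$$2z_*=\sigma-\tfrac13\sigma^2-\tfrac7{36}\sigma^3-\tfrac{1831}{8640}\sigma^4-\tfrac{1579}{5184}\sigma^5-\tfrac{1481477}{2903040}\sigma^6+O(\sigma^7).$$
Substituting into (24) gives (4). Substituting into $S=U/4-\mu-\frac{64}\pi q(\eta)$ gives (5).

These coefficients can be checked as follows. Along any curve $z(\sigma)$,
$$\frac{dD}{d\sigma}=\big(p(\eta)-2p(z)\big)\eta'-p(z)^2 .$$
For the displayed truncation of $z_*$,
$$p(\eta)-2p(z)=\tfrac14\sigma^2+\tfrac38\sigma^3+\tfrac{163}{288}\sigma^4+\tfrac{16711}{17280}\sigma^5+\tfrac{391567}{207360}\sigma^6+\tfrac{263507}{64512}\sigma^7+O(\sigma^8).$$
Multiplying out with the series in (4) gives $dD/d\sigma=O(\sigma^8)$. Hence $D/z^2=O(\sigma^7)$, as required.

### Sector III

For small $U$, Lemma 4 gives $\mu\le(32-\delta)\gamma<\Delta_0$. So $\mathcal F_{\rm AF}=A$ and $d_{\rm AF}=0$, and (6) holds.

Suppose there is an F solution. The mean of $N$ over $[b,a]$ is at most $2n(a)/a$. If $b\ge0$, this follows from monotonicity. If $-a\le b<0$, the interval has length at least $a$ and mass at most $2n(a)$. Hence (21) gives
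$$a\le2Un(a)\le U.$$
By (12), the first inequality forces $a=O(e^{-\pi^2/U})$. Then $\mu\le a+Un(a)=O(e^{-\pi^2/U})=o(\gamma)$, a contradiction. So there is no F solution.

By (19), $\mathcal F_{\rm P}$ decreases strictly from $-16/\pi^2=W(0)>A$ to $-\infty$ as $\mu$ runs over $[0,\infty)$. Let $\mu_{\rm III}$ be the unique root of $\mathcal F_{\rm P}=A$. The sign statement follows.

To locate the root, write
$$x_{\rm P}=16\sqrt2\,\gamma X,\qquad Y=X\big[1+s(2-2c-\ln X)\big].$$
Use (12) in $\mathcal F_{\rm P}=-16/\pi^2-Un(x_{\rm P})^2-2\int_0^{x_{\rm P}}n$. Uniformly for $\frac12\le X\le2$, and up to factors $1+O(\gamma^2)$, we get
$$\mu=16\sqrt2\,\gamma\,(X+2sY),\qquad d_{\rm P}=\frac{16\sqrt2\,\gamma}{\pi^2s}\,Y,\tag{25}$$
$$-\mathcal F_{\rm P}-\frac{16}{\pi^2}=\frac{256\gamma^2}{\pi^2s}\Big(XY+\frac s2X^2+2sY^2\Big).$$
Together with (6), this gives
$$\frac{\pi^2s}{256\gamma^2}(A-\mathcal F_{\rm P})=\Phi(X,s)+O(\gamma^2/s),\qquad\Phi:=XY+\frac s2X^2+2sY^2-1-\frac s2 .$$

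The function $\Phi$ is analytic and $\Phi(X,0)=X^2-1$. So for small $s$ the root of $A=\mathcal F_{\rm P}$ has $X\in(\frac12,2)$. On that interval $\partial_X\Phi\ge\frac12$. The root therefore lies within $O(\gamma^2/s)$ of the analytic solution $X_*(s)$ of $\Phi=0$ with $X_*(0)=1$. At the root, $0<x_{\rm P}<4$ and $\partial_\mu\mathcal F_{\rm P}\neq0$, so $\mu_{\rm III}$ is smooth.

Comparing coefficients in $\Phi=0$ gives
$$\begin{aligned}X_*=1&+(c-2)s+\big(\tfrac32c^2-2c+2\big)s^2+\big(\tfrac52c^3-\tfrac{13}2c^2+2c-2\big)s^3\\&+\big(\tfrac{35}8c^4-\tfrac{89}6c^3+22c^2-6c+\tfrac{14}3\big)s^4+O(s^5),\end{aligned}$$
$$\ln X_*=(c-2)s+c^2s^2+\big(\tfrac43c^3-\tfrac72c^2-\tfrac23\big)s^3+O(s^4).$$
The corresponding $Y$ is the bracket in (8), and $X_*+2sY$ is the bracket in (7). By (25), this proves (7) and (8), and completes the proof of Theorem 1. ∎

## 6. Two further consequences

**Convergence.** Remark 2.4 of [1] leaves open whether the boundary expansions have positive radii of convergence. The proof above shows that they do.

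- In Sector I, $\mu_{\rm I}-U/2$ and the boundary value of $d_{\rm F}$ are analytic in $U^{-1/2}$ at $0$.
- In Sector II, all quantities in (4) and (5) are analytic in $\sigma$ at $0$.
- In Sector III, the full series in the brackets of (7) and (8) converge for small $s$. Their sums give the true values up to $O(\gamma^2/s)$.

**A mixed phase at every coupling.** Proposition 2 also applies outside the three sectors.

**Corollary 5.** *For every $U>0$ there is $\nu>0$ such that, for all $\mu\ge0$, no solution of lowest energy among the P, F and AF solutions has doping in $(0,\nu)$.*

*Proof.* Otherwise there is a sequence of lowest-energy solutions with positive dopings tending to $0$. By Proposition 2 they are of type P or F. Their parameters $(a,b,\mu)$ are bounded, because $|a-\mu|,|b-\mu|\le U/2$, and $d=1$ whenever $\mu\ge4+U/2$. A subsequence therefore converges to a solution of (18) with $a\ge|b|$ and $n(a)+n(b)=0$.

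If $a<4$, then $b=-a$ and $\mu=0$. The energy is $a^2/U-\langle\max(a,|\epsilon|)\rangle$. It exceeds $W(a)\ge A$ if $a>0$, and it equals $W(0)>A$ if $a=0$.

If $a\ge4$, then $b\le-4$ and $\mu\le U/2-4$. The energy is $-U/4>W(U/2)\ge A$.

In both cases the limit has $\mu<\Delta_0$ and energy greater than $A$. The same then holds far along the subsequence, where the undoped AF solution has lower energy. This is a contradiction. ∎
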